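\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Sy}{\mathcal S}
\newcommand{\St}{\tilde{\mathcal S}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pa}{\partial}
\newcommand{\tp}{{\rm top}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Quantum superintegrable systems whose symmetry algebras cannot be closed polynomially}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

MSC classes: 81R12, 81Q60, 16S32

\begin{abstract}
The symmetries of a quantum superintegrable system are commonly expected to close polynomially under commutators, if necessary after finitely many further symmetries are added to the generators. We show that this is false. We give a smooth confining potential in the Euclidean plane, separable in Cartesian coordinates, whose lowest order generators, of orders $(2,2,5)$, lie in no polynomially closed algebra of symmetries. The same obstruction applies to whole families. For all rational $k_1,k_2$, a generic Darboux partner of the extended Kepler-Coulomb system is superintegrable and no choice of generators closes its symmetry algebra polynomially. This also holds for partners of the anisotropic oscillators. Finally, in each dimension $n\ge2$ we exhibit a superintegrable Schr\"odinger operator whose symmetry algebra is not even finitely generated as an associative algebra. Algebraic closure, by contrast, always holds.
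\end{abstract}

\section{Introduction}

Let $H=\Delta+V$ be a Schr\"odinger operator on a connected $n$-dimensional Riemannian manifold. (With this sign the physical Hamiltonian is $-H$.) A \emph{symmetry} is a finite order differential operator with smooth complex coefficients that commutes with $H$. The symmetries form an associative algebra $\Sy(H)$. We call $S_1,\dots,S_r$ \emph{independent} if the monomials $S_1^{j_1}\cdots S_r^{j_r}$ are linearly independent. The system is \emph{superintegrable} if it has $2n-1$ independent symmetries, one of which is $H$.

We say that a finite list $S_1,\dots,S_r$ \emph{closes polynomially} if its members can be given positive integer weights $\nu_1,\dots,\nu_r$ such that, for all $i,j$,
\begin{equation}\label{closure}
[S_i,S_j]\in{\rm span}\,\{S_{l_1}\cdots S_{l_s}:\ s\ge0,\ \nu_{l_1}+\cdots+\nu_{l_s}<\nu_i+\nu_j\}.
\end{equation}
An algebra is \emph{polynomially closed} if it is generated by such a list. For the familiar quadratic and cubic algebras the list consists of the generating symmetries and their commutators, and the weights are the orders. We allow any weights, and any ordering or symmetrization of the products. Some bound on the right hand side is needed, since $S_iS_j-S_jS_i$ is already a polynomial.

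Symmetry algebras are usually described as finitely generated polynomial algebras \cite{MPW}. For planar systems that separate in Cartesian coordinates, polynomial closure is asserted in \cite{MW} for integrals of any order. In \cite{TLW} it is established for the lowest order integrals of six planar models. On the other hand, Kalnins, Kress and Miller \cite{KKM} found only algebraic relations among their generators for the extended Kepler-Coulomb systems, and suggested that this is the normal situation at higher order. A computation with particular generators cannot settle the matter, because adding a symmetry may restore closure, as Tanoudis and Daskaloyannis showed in one case \cite{TD}. The question is whether closure can always be restored in this way. We answer it negatively with three groups of examples.

The first is the operator on $\mathbb R^2$
\begin{equation}\label{plane}
H=\pa_x^2+\pa_y^2-x^2-y^2+2\big(\log P(x)\big)''+2\big(\log P(y)u(y)\big)'',
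\end{equation}
where $P(y)=2y^2+1$ and
\begin{equation}\label{seed}
u(y)=\Big(\pa_y-y-\frac{4y}{P(y)}\Big)\,ye^{-y^2/2}\,{}_1F_1\big(\tfrac94;\tfrac32;y^2\big).
\end{equation}
The potential is real analytic and differs from that of the isotropic oscillator by a bounded function, so the spectrum is discrete.

\begin{theorem}\label{T1}
The system \eqref{plane} is superintegrable, and the lowest possible orders of three independent symmetries are $(2,2,5)$. No polynomially closed subalgebra of $\Sy(H)$ contains three independent symmetries of these orders.
\end{theorem}

The second group consists of Darboux partners of known systems. Suppose that one coordinate $y$ separates from the remaining coordinates $x$ in the form
\begin{equation}\label{H0}
H_0=L+U(x)f,\qquad f=\pa_y^2+v(y),
\end{equation}
where $L$ involves only $x$. A constant can be added to $f$ at the cost of changing $L$. Let $u$ be a real solution of $fu=0$, on an interval where it has no zeros, and set
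\begin{equation}\label{partner}
w=\frac{u'}u,\qquad d^\pm=\pa_y\mp w,\qquad H=L+Ud^+d^-=H_0+2Uw'.
\end{equation}
We call $H$ the \emph{partner} of $H_0$ with seed $u$. We consider two families.

\medskip\noindent
(a) $H_0=\sum_{j=1}^n(\pa_{x_j}^2-k_j^2x_j^2)$, with $n\ge2$ and the $k_j$ positive rational. Here $y=x_n$, $U=1$, and $u$ is any seed for which $w$ is not a rational function.

\medskip\noindent
(b) $H_0$ is the extended Kepler-Coulomb operator
\begin{equation}\label{KC}
H_0=\pa_r^2+\frac2r\pa_r+\frac\alpha r+\frac{1-k_1^2}{4r^2}+\frac{L_2}{r^2},
\end{equation}
\[
L_2=\pa_{\theta_1}^2+k_1\cot(k_1\theta_1)\pa_{\theta_1}+\frac{L_3}{\sin^2(k_1\theta_1)}+\frac{\delta}{\cos^2(k_1\theta_1)},
\]
\[
L_3=\pa_{\theta_2}^2+\frac{\beta}{\cos^2(k_2\theta_2)}+\frac{\gamma}{\sin^2(k_2\theta_2)},
\]
on the region $r>0$, $0<k_j\theta_j<\pi/2$, with $\alpha,\beta,\gamma,\delta$ real. By \cite{KKM} it is superintegrable for all positive rational $k_1,k_2$. Here $y=\theta_2$ and $f=L_3+\kappa^2$, where $\kappa^2$ is real and $\kappa\notin\Q$. The seed is $u=c_+u_++c_-u_-$ with $c_+c_-\ne0$, where $u_\pm=e^{\pm i\kappa y}(1+O(t))$ are the Frobenius solutions of $fu=0$ in the variable $t=e^{2ik_2y}$.

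\begin{theorem}\label{T2}
In cases {\rm(a)} and {\rm(b)} the partner $H$ is superintegrable and $\Sy(H)$ is not polynomially closed.
\end{theorem}

The third group consists of the operators
\begin{equation}\label{inf}
H=\pa_x^2+x\big(\pa_y^2+2\sech^2y-1\big)+\sum_{j=1}^{n-2}\big(\pa_{z_j}^2+2\sech^2z_j\big),\qquad x>0.
\end{equation}
The gauge transform $x^{1/4}Hx^{-1/4}$ has the form $\Delta+V$ for the Riemannian metric $dx^2+dy^2/x+\sum dz_j^2$. For these systems the failure does not depend on any definition of closure.

\begin{theorem}\label{T3}
For every $n\ge2$ the system \eqref{inf} is superintegrable and $\Sy(H)$ is not finitely generated as an associative algebra.
\end{theorem}

Three comments are in order. 1) The theorems concern all symmetries, of all orders, not only those produced by some construction. 2) Commutators are built from products, so Theorem \ref{T3} is stronger than the corresponding statement for the commutative algebra of principal symbols. 3) The dimension 2 is the least possible there, since the centralizer of an ordinary differential operator $H$ is a finite module over $\C[H]$ \cite{Am}. To our knowledge no superintegrable system with the properties in these theorems has appeared in the literature.

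Several ingredients are known. Nonrational partners of the oscillator go back to Mielnik \cite{Mi}, and Marquette \cite{Ma1} used Darboux transformations to construct superintegrable systems. System \eqref{plane} is a partner of a rational 3rd order system found by Gravel \cite{Gr}. Marquette \cite{Ma2} noticed that two of Gravel's systems do not yield cubic algebras, and built polynomial algebras for them from higher order integrals. The algebras in \S\ref{canon} are analogous to the ring of differential operators on a nodal curve, whose ring of symbols is not finitely generated \cite{SS}. The last step in the proof of Theorem \ref{T3} follows the grading argument of Bernstein, Gelfand and Gelfand for the cubic cone \cite{BGG}.

We begin with three general tools and then treat the examples in turn.

\subsection{Counting symmetries and algebraic closure}

The principal symbol of a symmetry of order $d$ is a Killing tensor of degree $d$. The Killing equation is of finite type: it expresses all derivatives of order $d+1$ linearly through lower ones \cite{Wo}. In particular, a nonzero Killing tensor of degree $d$ vanishes to order at most $d$ at any point, and a product of nonzero Killing tensors is nonzero. Hence $\Sy(H)$ has no zero divisors.

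\begin{lemma}\label{growth}
There is an integer $\rho\le 2n-1$ such that the space of symmetries of order $\le N$ has dimension between two positive multiples of $N^\rho$. There are $\rho$ symmetries with functionally independent principal symbols. The system is superintegrable if and only if $\rho=2n-1$.
\end{lemma}

\begin{proof}
Fix local coordinates and order the monomials $x^\alpha p^\beta$ by total degree, then lexicographically. For a symmetry $X\neq0$ let $e(X)=(\alpha,\beta)$ be the first exponent in the Taylor series of its principal symbol. Then $e(XY)=e(X)+e(Y)$ and $|\alpha|\le|\beta|={\rm ord}\,X$. The dimension in question is the number of values of $e$ with $|\beta|\le N$. It is therefore $O(N^\rho)$, where $\rho$ is the rank of the lattice generated by these values.

Choose $\rho$ symmetries, starting with $H$, whose exponents are linearly independent. Their ordered monomials have distinct exponents, so they are independent and give the lower bound. A suitable Jacobian minor of their symbols has a nonzero first Taylor term, so the symbols are functionally independent. They are constant along the geodesic flow, so $\rho\le2n-1$. Finally, the existence of $r$ independent symmetries forces $\rho\ge r$.
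\end{proof}

Thus $2n$ symmetries are never independent. If $S_1,\dots,S_{2n-1}$ are independent, then every symmetry $X$, and in particular every commutator, satisfies a nontrivial relation $\sum_jP_j(S_1,\dots,S_{2n-1})X^j=0$ with ordered polynomials $P_j$. In this sense every superintegrable system closes algebraically. See \cite{Mat} for a classical counterpart.

We also need an elementary fact. Suppose $H=\pa_x^2+G(x)$, where $G(x)$ is an operator in the other variables that depends polynomially on $x$. Write a symmetry as $\sum_jX_j(x)\pa_x^j$. The coefficient of $\pa_x^j$ in the commutator gives
\begin{equation}\label{rec}
2X_{j-1}'=-X_j''-[G,X_j]+\sum_{l>j}\binom ljX_lG^{(l-j)}.
\end{equation}
By descending induction on $j$, every $X_j$ is polynomial in $x$.

\subsection{A necessary condition for polynomial closure}

Consider an algebra in which each $X\ne0$ expands uniquely into homogeneous components of real degrees, with a highest component $X^\tp$ of degree $\deg X$. We assume that degrees of components add under multiplication and that constants have degree $0$.

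\begin{lemma}\label{obstruction}
Suppose $S_1,\dots,S_r$ close polynomially and generate a subalgebra $\mathcal A$ that contains an element of positive degree. Then some $S=S_i$ has positive degree and the following property: for each nonzero $Y\in\mathcal A$,
\[
(\ad S^\tp)^j\,Y^\tp=0\qquad\text{for large }j.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\max_i(\deg S_i)/\nu_i$. By hypothesis $\lambda>0$. Let $S$, of weight $\nu$, attain the maximum. Let $\mathcal A_N$ be the span of the products of total weight $\le N$. Its elements have degree $\le\lambda N$. By \eqref{closure} and the Leibniz rule, $[S,\mathcal A_N]\subset\mathcal A_{N+\nu-1}$. So for $Y\in\mathcal A_N$,
\[
\deg\,(\ad S)^jY\le\lambda N+j\deg S-j\lambda .
\]
For large $j$ this is less than $\deg Y+j\deg S$. The component of $(\ad S)^jY$ in that degree is $(\ad S^\tp)^jY^\tp$, which must therefore vanish.
\end{proof}

We will combine this with a standard property of a derivation $D$ of a complex algebra without zero divisors. If $a,b\ne0$ are each killed by a power of $D$, then
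\begin{equation}\label{fact}
D(ab)=0\quad\Longrightarrow\quad Da=Db=0.
\end{equation}
Indeed, if $i,j$ are maximal with $D^ia\neq0$ and $D^jb\ne0$, then $D^{i+j}(ab)=\binom{i+j}iD^ia\,D^jb\ne0$.

\subsection{The canonical form for a symmetry of a Darboux partner}\label{canon}

Let $H_0$ and $H$ be as in \eqref{H0}, \eqref{partner}. Then
\[
f=d^-d^+,\qquad Hd^+=d^+H_0,\qquad d^-H=H_0d^-.
\]
The operators $d^\pm$ and $f$ are monic in $\pa_y$, so they can be cancelled from either side of an operator identity. The linear map $X\mapsto d^+Xd^-$ injects $\Sy(H_0)$ into $\Sy(H)$ and raises orders by 2. By Lemma \ref{growth}, \emph{a partner of a superintegrable system is superintegrable}.

In all our examples $H_0$ and $H$ equal their formal transposes with respect to a density that is independent of $y$. For such a density $(d^-)^t=-d^+$. We assume this from now on.

\begin{lemma}\label{darboux}
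Let $\mathcal E$ be a ring of functions of $y$ that is closed under differentiation and contains $v$ and the constants. Assume that
\begin{enumerate}
\item[\rm(i)] for fixed $x$, the coefficients of every symmetry of $H_0$ lie in $\mathcal E$;
\item[\rm(ii)] if $r_0,r_1\in\mathcal E$ and $r_1w+r_0=0$, then $r_0=r_1=0$.
\end{enumerate}
Then the rule $Xd^+=d^+\tilde X$ defines an order preserving algebra isomorphism $X\mapsto\tilde X$ from $\Sy(H)$ onto
\begin{equation}\label{St}
\St=\{\tilde X\in\Sy(H_0):\ \tilde X=Y+X_1f,\ \ Y\text{ involves neither }y\text{ nor }\pa_y\}.
\end{equation}
If $U=1$, then $\St=\Sy(L)\oplus\Sy(H_0)f$, and $\tilde X\mapsto Y$ is a homomorphism onto $\Sy(L)$.
\end{lemma}

\begin{proof}
Division by $f$ puts any symmetry of $H_0$ in the unique form
\begin{equation}\label{div}
X_1f+Y_1\pa_y+Y_0,
\end{equation}
where $Y_0,Y_1$ contain no $y$-derivatives and have coefficients in $\mathcal E$. This operator sends $\psi(x)u(y)$ to $u\,(wY_1+Y_0)\psi$.

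Let $X\in\Sy(H)$. Then $d^-X^td^+$ is a symmetry of $H_0$ that kills every function $\psi u$. By (ii) it equals $X_2f=X_2d^-d^+$ for some operator $X_2$. Cancelling $d^+$ and transposing gives $Xd^+=d^+\tilde X$ with $\tilde X=X_2^t$. From $d^+[H_0,\tilde X]=[H,X]d^+=0$ we get $\tilde X\in\Sy(H_0)$.

Write $\tilde X$ in the form \eqref{div}. Since $d^+\tilde X(\psi u)=0$, the function $(wY_1+Y_0)\psi$ is independent of $y$ for every $\psi$. By (ii), $Y_1=0$ and $Y_0$ is independent of $y$. Thus $\tilde X\in\St$. Conversely, $Y+X_1f\in\St$ is the image of $X=Y+d^+X_1d^-$, and the same commutator identity shows that $X\in\Sy(H)$. The map is clearly injective, multiplicative and order preserving.

Finally, $\tilde X(\psi u)=(Y\psi)u$ and $H_0(\psi u)=(L\psi)u$. Hence $\tilde X\mapsto Y$ is multiplicative and $Y$ commutes with $L$. If $U=1$, every such $Y$ commutes with $H_0$, and then so does $X_1$.
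\end{proof}

\section{The planar system}

Put $w_0=x+4x/P(x)$ and $A_x^\pm=\pa_x\mp w_0$. Since $w_0'+w_0^2=x^2+5$, we have
\begin{equation}\label{hx}
A_x^-A_x^+=\pa_x^2-x^2-5,\qquad h_x:=A_x^+A_x^-+3=\pa_x^2-x^2+2(\log P)''.
\end{equation}
Define $A_y^\pm$ and $h_y$ in the same way. In this section
\[
H_0=h_x+h_y,\qquad f=h_y-4,\qquad L=h_x+4,\qquad U=1.
\]
Formula \eqref{seed} says that $u=A_y^+g$, where $g$ is an odd solution of $g''=(y^2+6)g$. So $u$ is even, $u(0)=1$ and $fu=0$. Thus \eqref{plane} is the partner of $H_0$ with seed $u$.

The seed has no real zeros. Indeed $\phi=e^{-y^2/2}/P$ satisfies $h_y\phi=3\phi$, so $(u'\phi-u\phi')'=u\phi$, and $u/\phi$ increases from the value 1 for $y>0$. The standard asymptotics of ${}_1F_1$ give $w=y+O(1/y)$ on the real line. The Riccati equation
\[
w'+w^2=y^2+4-2(\log P)''
\]
then shows that $w'$ is bounded.

The function $w$ is not rational. If it were, the Riccati equation would give $w=\pm y+c/y+\cdots$ at infinity, with $\pm(1+2c)=4$. But $c$ is the sum of the residues of $w$, and the same equation shows that each residue is $1$, $-1$ or $2$.

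\subsection{Raising and lowering operators}\label{ladder}

Let $X\in\Sy(H_0)$. By \eqref{hx}, $X'=A_x^-A_y^-XA_x^+A_y^+$ is a symmetry of the isotropic oscillator. By \eqref{rec} it has polynomial coefficients. Solving for the coefficients of $X$ in descending order, we find that they lie in $\C[x,y,1/P(x),1/P(y)]$. Hence Lemma \ref{darboux} applies with $\mathcal E=\C(y)$.

The map $X\mapsto X'$ is injective and carries $\ad h_y$ to $\ad(\pa_y^2-y^2)$. On operators with polynomial coefficients the latter is diagonalizable, with even integer eigenvalues. So $X$ is a finite sum of symmetries $X_m$ with
\[
[h_y,X_m]=-2mX_m,\qquad m\in\mathbb Z,
\]
and each $X_m$ is obtained by applying a polynomial in $\ad f$ to $X$. We call $m$ the \emph{shift}. It makes $\Sy(H_0)$ a graded algebra.

Next expand the coefficients in descending powers of $x$ and $y$, and give each of $x,y,\pa_x,\pa_y$ total degree 1. The \emph{leading form} $\ell(X)$ is the part of highest total degree, with $\pa_x,\pa_y$ replaced by commuting variables $p,q$. Leading forms multiply. A commutator lowers the sum of the total degrees by at least 2, and its part in that degree is the Poisson bracket of the leading forms. Put
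\[
N_1=x^2-p^2=-\ell(h_x),\qquad N_2=y^2-q^2=-\ell(h_y),\qquad J=(x+p)(y-q).
\]
The leading form of a symmetry lies in $\C[x^{\pm1},y^{\pm1},p,q]$ and is invariant under the flow of $N_1+N_2$. That flow preserves neither $x=0$ nor $y=0$, so the leading form has no poles. Expanding it in $x\pm p$, $y\pm q$, we find for $X$ of shift $m\ge0$ that
\begin{equation}\label{form}
\ell(X)=J^m\varphi(N_1,N_2),\qquad\varphi\text{ a polynomial}.
\end{equation}

This has two consequences. First, by induction on the total degree, every symmetry of shift 0 is a polynomial in $h_x,h_y$. In particular $\Sy(L)=\C[h_x]$, and
\begin{equation}\label{planeS}
\Sy(H)\cong\St=\C[h_x]\oplus\Sy(H_0)f.
\end{equation}
Second, every symmetry of $H_0$ is even under $(x,y)\to(-x,-y)$. Otherwise its odd part would be a symmetry with an odd leading form, whereas all polynomials that commute with $N_1+N_2$ are even.

\subsection{The generators of lowest order}

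We first construct Gravel's 3rd order symmetry of $H_0$ in a form that displays its shifts. The construction rests on a recurrence relation for exceptional Hermite polynomials, cf.\ \cite{GKKM}. Let $\Theta=2x^3+3x$, so that $\Theta'=3P$. Then
\[
A_x^-\Theta A_x^+=\Theta\,(\pa_x^2-x^2-5)+3P\pa_x-3xP-12x.
\]
Under $\ad(\pa_x^2-x^2)$ the right side has components with eigenvalues $\pm2,\pm6$ only. Hence
\[
\Theta=\Theta_3+\Theta_1+\Theta_{-1}+\Theta_{-3},\qquad[h_x,\Theta_m]=-2m\Theta_m.
\]
Since $\ad h_x$ does not raise the total degree, the leading forms of the $\Theta_m$ are the four terms in the binomial expansion of $2x^3=\frac14((x-p)+(x+p))^3$.

The operator $\Theta^{[j]}=(\ad h_x)^j\Theta$ has order at most $j$. Therefore
\[
R=\sum_{j=0}^3(-1)^j\Theta^{[j]}(x)\Theta^{[3-j]}(y)-40\big(\Theta(x)\Theta^{[1]}(y)-\Theta^{[1]}(x)\Theta(y)\big)
\]
has order at most 3. The product of a component of $\Theta(x)$ with eigenvalue $s$ and a component of $\Theta(y)$ with eigenvalue $t$ occurs in $R$ with coefficient $(t-s)(s^2+t^2-40)$. For $s,t\in\{\pm2,\pm6\}$ this is nonzero exactly when $s=-t$. So $R$ is a symmetry of $H_0$. Its shifts are $\pm1,\pm3$, and up to nonzero constants
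\begin{equation}\label{Rforms}
\ell(R_3)=J^3,\qquad\ell(R_1)=JN_1N_2.
\end{equation}

Now we show that $1,h_x,h_y,R$ span all symmetries of $H_0$ of order $\le3$. Let $X$ be a symmetry of order $d\ge1$. For fixed $y$, the coefficient of $\pa_y^{d-1}$ in $X$ is an operator $a(x)\pa_x+b(x)$, where $a$ is the coefficient of $pq^{d-1}$ in the principal symbol. By \eqref{rec}, $A_x^-XA_x^+$ is polynomial in $x$. Hence so is
\[
A_x^-(a\pa_x+b)A_x^+=a\pa_x^3+(a'+b)\pa_x^2+\big(b'-a'w_0-a(2w_0'+w_0^2)\big)\pa_x+\cdots.
\]
Thus $a$ and $b$ are polynomials. At the zeros of $P$ the function $2w_0'+w_0^2$ has double poles, so $a$ must vanish there. In other words, the coefficient of $pq^{d-1}$ vanishes for $x^2=-\frac12$. Likewise the coefficient of $qp^{d-1}$ vanishes for $y^2=-\frac12$.

Killing tensors of the plane are polynomials in $p$, $q$ and $M=xq-yp$, and our symbol is even. There are three cases.
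\begin{itemize}
\item For $d=1$ the symbol is $cM$, and the condition gives $c=0$.
\item For $d=2$ it is $cM^2+c_1p^2+c_2pq+c_3q^2$. The coefficient of $pq$ is $c_2-2cxy$, so $c=c_2=0$.
\item For $d=3$ it is $cM^3+M(c_1p^2+c_2pq+c_3q^2)$. The coefficient of $pq^2$ is $c_2x-(3cx^2+c_3)y$, so $c_2=0$ and $c_3=\frac32c$. By symmetry $c_1=\frac32c$.
\end{itemize}
So $1,h_x,h_y$ span the symmetries of order $\le2$, and there is at most one more dimension in order 3. It is filled by $R$.

We return to $H$. Under \eqref{planeS} the elements $f$ and $Rf$ correspond to
\[
F=d^+d^-,\qquad K=d^+Rd^-,
\]
of orders 2 and 5. If $Y+X_1f$ has order $d$, then $X_1$ has order at most $d-2$. Hence:
\begin{itemize}
\item the symmetries of $H$ of order $\le2$ are spanned by $1,H,F$;
\item those of order $\le4$ are polynomials in $H,F$;
\item those of order 5 are nonzero multiples of $K$ plus polynomials in $H,F$.
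\end{itemize}
The operators $H,F,K$ are independent, because $H$ and $F$ are and the highest shift in $(Rf)^j$ is $3j$. So the lowest orders are $(2,2,5)$, and any independent triple of these orders generates an algebra containing $F$ and $K$.

\subsection{Failure of polynomial closure}

Suppose a polynomially closed subalgebra $\mathcal A\subset\St$ contains $f$ and $Rf$. Applying polynomials in $\ad f$, we see that it contains $R_1f$ and $R_3f$. We use Lemma \ref{obstruction} with the shift as degree. It gives an element $Z=S^\tp\ne0$, of some shift $m\ge1$, such that powers of $\ad Z$ kill both $R_1f$ and $R_3f$. Then powers of the Poisson derivation $D=\{\ell(Z),\cdot\}$ kill their leading forms.

Use the variables $N=N_2$ and $E=N_1+N_2$. By \eqref{planeS}, $Z$ lies in $\Sy(H_0)f$. So \eqref{form} gives $\ell(Z)=J^m\varphi(E,N)$, where $\varphi$ vanishes at $N=0$ to some order $a\ge1$. Since $E$ commutes with $J$ and $N$, and $\{N,J\}=\pm2J$, we have
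\[
D(J^l\psi)=\pm2J^{l+m}\big(m\varphi\,\pa_N\psi-l\psi\,\pa_N\varphi\big).
\]
Say that $J^l\psi$ has type $(l,b)$ if $\psi$ vanishes at $N=0$ to order exactly $b$. If $mb-la\ne0$, then $D(J^l\psi)$ is nonzero, of type $(l+m,\,b+a-1)$, and the quantity $mb-la$ has decreased by $m$. Hence a power of $D$ can kill an element of type $(l,b)$ only if
\[
mb-la\in\{0,m,2m,\dots\}.
\]
By \eqref{Rforms}, $\ell(R_1f)$ has type $(1,2)$. So $m$ divides $a$, and $a\ge m$. Also $\ell(R_3f)$ has type $(3,1)$, so $m\ge3a$. These inequalities are incompatible, and Theorem \ref{T1} is proved.

\section{Partners of the oscillator and Kepler-Coulomb systems}

In both families $H_0$ is superintegrable, so $H$ is too, by \S\ref{canon}. It remains to rule out closure.

\subsection{The anisotropic oscillator}

In case (a) the symmetries of $H_0$ have polynomial coefficients, by \eqref{rec}. Lemma \ref{darboux}, with $\mathcal E=\C[y]$, gives $\St=\Sy(L)\oplus\Sy(H_0)f$. This algebra is graded by the eigenvalues of $\ad f$, which are real. Positive eigenvalues occur, since the frequencies are commensurate and a suitable product of raising and lowering operators in $x_1$ and $y$ commutes with $H_0$.

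Suppose $\St$ is polynomially closed. By Lemma \ref{obstruction} there is a nonzero $Z=Z_1f$, with $Z_1\in\Sy(H_0)$, $[f,Z_1]=cZ_1$ and $c>0$, such that each element of $\St$ is killed by a power of $\ad Z$. Now
\[
Z^2=(Z_1^2f)(f+c),
\]
and both factors lie in $\St$. By \eqref{fact}, $Z$ commutes with $f$. This contradicts $c>0$.

\subsection{Expansion of the Kepler-Coulomb symmetries}

In case (b) we have $x=(r,\theta_1)$. The function $v$ is holomorphic in $t=e^{2ik_2y}$ for $|t|<1$, with value $\kappa^2$ at $t=0$. Put
\[
\bar H=L+U(\pa_y^2+\kappa^2).
\]
The operators $H_0$ and $\bar H$ belong to the same metric,
\[
dr^2+\frac{r^2}{k_1^2}(d\vartheta^2+\sin^2\vartheta\,d\chi^2),\qquad\vartheta=k_1\theta_1,\quad\chi=k_1y.
\]
Here $\pa_\chi$ is a standard generator of a Lie algebra $so(3)$ of Killing vector fields. That algebra acts on the finite dimensional space of Killing tensors of each degree. Hence $\pa_y$ is diagonalizable on Killing tensors, with eigenvalues in $i\Q$.

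Let $X\in\Sy(H_0)$. The terms of order $j+1$ in $[H_0,X]=0$ form an inhomogeneous Killing equation for the order $j$ coefficients of $X$. Its right side is linear in the higher order coefficients and their derivatives. Apply the finite type property in descending order of $j$. We find that a finite vector $\Phi$, consisting of the coefficients of $X$ and some of their derivatives, satisfies a linear first order system in each coordinate. The matrices of these systems are polynomials in the derivatives of $v$, with coefficients smooth in $x$. They are therefore holomorphic for $|t|<1$.

Integrating along segments from a base point $x_0$ gives $\Phi(x,y)=G(x,t)\Phi(x_0,y)$, with $G$ smooth in $x$ and holomorphic in $t$. Since $\pa_y=2ik_2t\pa_t$, the system for $\Phi(x_0,y)$ has a regular singular point at $t=0$. Thus $X$ continues analytically to ${\rm Im}\,y>0$, where it has a convergent expansion
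\begin{equation}\label{exp}
X=\sum_\lambda e^{i\lambda y}X_\lambda .
\end{equation}
The operators $X_\lambda$ are polynomial in $y$, of bounded degree, and $\lambda$ runs over finitely many progressions $\lambda_0+2k_2\mathbb Z_{\ge0}$.

In each class modulo $2k_2\mathbb Z$, the first nonzero term of \eqref{exp} commutes with $\bar H$, because $H_0-\bar H=O(t)$. The principal symbol of this term is a Killing tensor and a generalized eigenvector of $\pa_y$ with eigenvalue $i\lambda$. So it is a true eigenvector, and all exponents $\lambda$ in \eqref{exp} are rational.

Let $\mathcal E$ consist of the analytic functions on our interval that continue to finite sums of terms $y^je^{i\lambda y}g(t)$, with $\lambda\in\Q$ and $g$ holomorphic for $|t|<1$. We have verified hypothesis (i) of Lemma \ref{darboux}. For (ii), suppose $r_1u'+r_0u=0$. The sets of exponents $\kappa+\Q$ and $-\kappa+\Q$ are disjoint, so $r_1u_\pm'+r_0u_\pm=0$ for both signs. The Wronskian of $u_+,u_-$ is nonzero, so $r_0=r_1=0$. Hence $\Sy(H)\cong\St$.

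\subsection{Failure of polynomial closure}

Give the term $e^{i\lambda y}X_\lambda$ of \eqref{exp} the degree $-\lambda$, and let $\sigma(X)$ be the principal symbol of $X^\tp$. Then $\sigma(X)$ is a Killing tensor, and
\begin{equation}\label{sigma}
\sigma(XY)=\sigma(X)\sigma(Y),\qquad\pa_y\sigma(X)=-i(\deg X)\,\sigma(X),\qquad\sigma(f)=p_y^2.
\end{equation}

The algebra $\St$ has an element of positive degree. To see this, take five symmetries of $H_0$ with functionally independent principal symbols, as in Lemma \ref{growth}. At most four independent functions on phase space can be constant along both the geodesic flow and $\pa_y$. So some symmetry $X$ has a principal symbol that depends on $y$. Since $H_0$ is real, we may take $X$ real. Its symbol then contains a term $e^{i\lambda y}$ with $\lambda<0$, and $Xf\in\St$ has positive degree.

Suppose $\St$ is polynomially closed, and let $S$ be given by Lemma \ref{obstruction}. Passing to principal symbols, we see that for each nonzero $X\in\St$ a power of $D=\{\sigma(S),\cdot\}$ kills $\sigma(X)$.

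Write $S=Y+X_1f$ as in \eqref{St}. Then $[f,S]=Wf$ with $W=[f,X_1]$. Cancelling $f$ shows that $W\in\Sy(H_0)$. By \eqref{sigma}, the operator $[f^\tp,S^\tp]$ has the nonzero principal symbol $-2i(\deg S)\,p_y\sigma(S)$. This must equal $\sigma(W)p_y^2$. Hence $\sigma(S)=c\,p_y\sigma(W)$ with $c\ne0$, and
\[
\sigma(S)^4=c^4\,\sigma(W^4f)\,\sigma(f).
\]
Both $W^4f$ and $f$ lie in $\St$, and $D$ kills the left side. By \eqref{fact}, $D(p_y^2)=0$. But $D(p_y^2)=\pm2p_y\pa_y\sigma(S)\ne0$, since $\deg S>0$. This proves Theorem \ref{T2}.

\section{Systems that need infinitely many generators}

\subsection{The case $n=2$}

For $n=2$ the operator \eqref{inf} is the partner of
\[
H_0=\pa_x^2+xf,\qquad f=\pa_y^2-1,
\]
with seed $u=\cosh y$. We have
\[
[H_0,y]=2x\pa_y,\qquad[H_0,x]=2\pa_x,\qquad[H_0,\pa_x]=-f.
\]
It follows that
\[
T=yf^2+2\pa_y\big(xf\pa_x+\tfrac23\pa_x^3\big)
\]
is a symmetry. The principal symbols of $H_0,\pa_y,T$ are independent, so $H_0$ and $H$ are superintegrable.

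All symmetries of $H_0$ have polynomial coefficients. For the dependence on $x$ this follows from \eqref{rec}. For $y$, note that the maps $(x,y)\mapsto(c^2x,c^3y)$, $c>0$, rescale the metric $dx^2+dy^2/x$ by a constant. They therefore act on the Killing tensors of each degree, and they rescale the eigenvalues of $\pa_y$ there. There are only finitely many eigenvalues, so all are zero. By induction on the order, every symmetry is killed by a power of $\ad\pa_y$, as required.

Thus Lemma \ref{darboux} applies with $\mathcal E=\C[y]$. Put $\epsilon=\pa_y-1$, so that $f=(\epsilon+2)\epsilon$, and expand operators in the monomials $x^a\pa_x^by^c\epsilon^d$. By \eqref{St},
\begin{equation}\label{cond}
\text{in an element of $\St$, every monomial with $c>0$ has $d>0$.}
\end{equation}

Grade the operators with polynomial coefficients by
\[
\deg y=3,\qquad\deg x=1,\qquad\deg\pa_x=-1,\qquad\deg\epsilon=-3.
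\]
The top component of $H_0$ is $\bar H=\pa_x^2+2x\epsilon$, and the top component of any symmetry commutes with $\bar H$. Since $\bar H$ is quadratic, symmetric (Weyl) ordering identifies $\ad\bar H$ with the derivation
\[
y\mapsto2x,\qquad x\mapsto2p,\qquad p\mapsto-2\epsilon,\qquad\epsilon\mapsto0
\]
of the commutative ring $\C[y,x,p,\epsilon]$. This is the lowering operator for the action of $sl(2)$ on polynomials in the coefficients of a binary cubic, and our degree is the $sl(2)$ weight. So the kernel lies in degrees $\le0$, and its part of degree 0 consists of the invariants of the cubic. It is classical that these are the polynomials in the discriminant, which here is
\[
\mathcal D(y,x,p,\epsilon)=9\epsilon^2y^2+18\epsilon yxp+6yp^3-3x^2p^2-8\epsilon x^3.
\]
The operator corresponding to a polynomial of degree $j>0$ in $\mathcal D$ contains the monomial $\pa_x^{3j}y^j$, which \eqref{cond} forbids. Let $I_s$ be the set of elements of $\St$ whose components all have degree $\le-s$. We have shown that
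\begin{equation}\label{aug}
\St=\C\oplus I_1,\qquad I_sI_{s'}\subset I_{s+s'}.
\end{equation}

Next we show that $I_3/I_4$ is infinite dimensional. Adjoin $\pa_y^{-1}$ to the algebra of operators, and set $\hat y=\pa_y^{-1}y$ and $\hat\epsilon=f/2$. Then $[\hat\epsilon,\hat y]=1$ and $H_0=\pa_x^2+2x\hat\epsilon$. So the Weyl ordered operator $\mathcal D(\hat y,x,\pa_x,\hat\epsilon)$ commutes with $H_0$. Multiplying it on the left by a high power of $\pa_y$ gives a differential operator $G\in\Sy(H_0)$.

The expansion $\pa_y^{-1}=1-\epsilon+\epsilon^2-\cdots$ shows that $G^\tp$ is the Weyl ordered operator $\mathcal D(y,x,\pa_x,\epsilon)$. The elements $G^jf\in\St$, $j\ge0$, therefore have the linearly independent top components $2(G^\tp)^j\epsilon$, all of degree $-3$. This proves the claim.

If $\St$ were finitely generated, then by \eqref{aug} the generators could be taken in $I_1$. The quotient $\St/I_4$ would be spanned by products of at most three generators, and so would be finite dimensional. This is a contradiction.

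\subsection{Higher dimensions}

The operator $H_0+\sum_j\pa_{z_j}^2$ has the symmetries
\[
H_0,\quad\pa_y,\quad T,\quad\pa_{z_j},\quad2\pa_x\pa_{z_j}+z_jf\qquad(1\le j\le n-2).
\]
Their $2n-1$ principal symbols are independent. The operator \eqref{inf}, which we now denote by $H^{(n)}$, is obtained from it by taking partners in $y,z_1,\dots,z_{n-2}$ in turn. So $H^{(n)}$ is superintegrable.

Also, for $n\ge3$, $H^{(n)}$ is the partner of $H^{(n-1)}+\pa_z^2$ with seed $\cosh z$, where $z=z_{n-2}$ and $U=1$. By \eqref{rec}, Lemma \ref{darboux} applies with $\mathcal E=\C[z]$. It gives a homomorphism from $\Sy(H^{(n)})$ onto $\Sy(H^{(n-1)})$. A quotient of a finitely generated algebra is finitely generated, so Theorem \ref{T3} follows by induction on $n$.

\section{Conclusions and Outlook}

Algebraic closure holds for every quantum superintegrable system, but polynomial closure does not, however many generators are added. It fails already for a smooth confining potential that separates in Cartesian coordinates in the plane. Among the Darboux partners of the extended Kepler-Coulomb systems it fails generically, so for that class the expectation of \cite{KKM} is correct. We have made no claim about the undeformed systems \eqref{KC}. In each case the cause is the same: every raising operator of the partner carries a factor $f$, and this prevents it from acting nilpotently, as Lemma \ref{obstruction} would require.

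Our theorems do not exclude smaller closed algebras. For system \eqref{plane}, the operators $H$, $F$ and $d^+R_{\pm1}d^-$ generate a polynomially closed algebra of the usual deformed oscillator type. However, that algebra omits the 5th order symmetry $K$, and no enlargement containing $K$ can close. A polynomial algebra built from ladder operators therefore need not contain the lowest order symmetries of a system.

We leave two questions open. Can the symmetry algebra of a superintegrable Schr\"odinger operator on Euclidean space fail to be finitely generated? Is there a superintegrable system in which no polynomially closed algebra contains $2n-1$ independent symmetries, of whatever orders?

\end{document}
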